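# Obstructions to an RG fixed-point attractor for the Sabra model of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine the conjecture that the ideal limit of fluctuating Sabra models is a fixed-point attractor of a renormalization group (RG) operator acting on transition kernels. We prove that, in continuous time and with the standard coefficients, it fails on every open set of finite-energy initial states. For the large-eddy (LES) model with scale-invariant dissipation and noise, there is a dense set of initial states at which the law of the solution has no limit as the cutoff is removed. Neither passing to a subsequence of cutoffs nor averaging over cutoffs restores convergence. These states are Hölder continuous of every order below one, and this threshold is sharp. We also prove that no transition kernel carried by energy-admissible ideal solutions is continuous in the initial state. For the model with viscosity and thermal noise, the ideal limit cannot be locally uniform, and it cannot both exist everywhere and agree with the LES limit wherever the latter exists. The proofs use no numerical input.

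## I. INTRODUCTION

Lorenz [1] argued that errors at arbitrarily small scales can reach the large scales of a turbulent flow in finite time. Spontaneous stochasticity is the statistical form of this idea: as dissipation and noise are removed together, the solution tends to a random process that solves the deterministic ideal equations. Much of the numerical evidence [2,3] comes from the Sabra shell model [4].

Mailybaev [5] explained these observations by an RG theory. The transition probabilities at cutoff $N$, taken for all initial and boundary conditions, form a flow kernel, and the RG operator advances $N$ by one. The central conjecture of [5] is that these iterations converge to a fixed point. This would give a limit at every initial state, independent of the regularization, with a universal leading correction. Simulations for several initial states support the conjecture. Attractors of this kind have been established in solvable lattice models [6,7]. For the Sabra model, rigorous results include existence and uniqueness theorems [8] and Kim's recent proof of blowup [9]. To our knowledge, the convergence conjecture has remained open.

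In this paper we disprove it for the continuous-time LES model of [5]. Arbitrarily close to any regular initial state, we find states at which the sequence of laws has uncountably many limit points. We also show that the ideal Sabra system has no continuous admissible kernel at all, whichever regularization one hopes to obtain it from. Our initial states are special, so the results do not contradict the simulations. They show that the conjecture must be restricted to a set of initial states with empty interior.

Failure of selection has precedents. It was observed numerically for noiseless shell models [10,11], and a discontinuous limit was observed for a symbolic model in [6]. Non-uniqueness is known for viscous dyadic models [12,13]. For transport equations, failure of selection was proved in [14,15], and for a dense set of vector fields in [16]. In finite dimensions, every law on the set of ideal states is selected by some suitably designed regularization [17]. Here, in contrast, the equation is the standard Sabra system and the noisy regularization is prescribed. Only the initial state is chosen.

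The idea is to excite every third shell. Such a chain is stationary, and we choose its amplitudes so that linear signals pass only from small to large scales. A signal sent from infinitely small scales then produces non-uniqueness. A signal can also be generated at a finite depth, and the solution then decays so rapidly beyond that depth that the LES model reproduces it. These two facts, combined with Baire's theorem, exclude convergence. We solve the linear equations in the shell direction, as in Tychonoff's example for the heat equation [18] and in flatness-based control [19]. We also use a Borel extension of the type studied in [20].

The plan is the following. Section II recalls the models and states the results. Section III introduces the chain and its linearization, and Section IV constructs ideal solutions near it. Section V treats the LES model and Section VI the thermal model. Section VII discusses the scope of the results. The technical estimates are proved in the Appendix.

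## II. THE IDEAL LIMIT AND THE RG CONJECTURE

### A. Fluctuating Sabra and LES shell models

Let $k_n=2^n$. The ideal Sabra system for complex velocities $u_n$, $n\ge1$, is

$$
\frac{du_n}{dt}=B_n[u]=i\Big(k_{n+1}u_{n+2}u_{n+1}^*-\tfrac12k_nu_{n+1}u_{n-1}^*+\tfrac12k_{n-1}u_{n-1}u_{n-2}\Big), \tag{1}
$$

with constant boundary values $(u_{-1},u_0)=b$ and initial state $u(0)=a$. Its solutions satisfy

$$
\frac{d|u_n|^2}{dt}=\Pi_{n-1}-\Pi_n,\qquad \Pi_n=2k_n\operatorname{Re}\Big[iu_{n+1}^*\big(\tfrac12u_nu_{n-1}-2u_{n+2}u_n^*\big)\Big]. \tag{2}
$$

We call a solution *admissible* if, for all $t$,

$$
\|u(t)\|_{\ell^2}^2\le\|a\|_{\ell^2}^2+\int_0^t\Pi_0\,dt'<\infty. \tag{3}
$$

We call it *regular* on $[0,T]$ if $\max_t k_n|u_n(t)|\to0$ as $n\to\infty$. The Hölder norm is $\|a\|_h=\sup_{n\ge1}k_n^h|a_n|$.

The two regularizations of [5] set $u_n=0$ for $n>N$ and $u_n(0)=a_n$ for $n\le N$. Let $\xi_n$ be independent complex Brownian motions with $\mathbb E|\xi_n(t)|^2=2t$. The *fluctuating Sabra model* is

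$$
du_n=(B_n-\nu k_n^2u_n)\,dt+\sqrt\Theta\,k_n\,d\xi_n,\qquad \Theta=\nu^\beta,\quad N=\lfloor\gamma\log_2(1/\nu)\rfloor, \tag{4}
$$

where $\nu$ is the inverse Reynolds number and $\beta,\gamma>0$. The *LES model* follows Eq. (1) for $n\le N-M$ and the Itô equations

$$
du_n=(B_n-Dk_n|u_n|u_n)\,dt+Ck_n^{1/2}|u_n|^{3/2}d\xi_n,\qquad N-M<n\le N. \tag{5}
$$

We allow any fixed $M\ge1$ and $0\le C^2\le D$. This includes the choices $(M,D,C)=(2,1,0.5)$ and $(3,1,0.1)$ of [5], as well as the noiseless and Galerkin models.

In both models the coefficients are locally Lipschitz and the energy is a Lyapunov function. Solutions are therefore global, and their laws depend continuously on $a$ [21]. Below, convergence of paths means uniform convergence on $[0,T]$ in each shell, and states carry the product topology.

### B. Flow kernels and the fixed-point conjecture

Let $u^{(N)}$ be the LES solution and $\mathrm P^{(N)}_{t,b}(\cdot|a)$ its law at time $t$. In [5] the RG operator is constructed for discrete-time approximations, and it is noted that the same formalism applies in continuous time at finite $N$. Convergence of the RG orbit to a fixed point implies

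$$
\mathrm P^{(N)}_{t,b}(\cdot|a)\to\mathrm P^{\infty}_{t,b}(\cdot|a)\quad\text{for all }t,\ b,\ a. \tag{6}
$$

Universality means that model (4) has the same limit as $\nu\to0$.

The lattice theory [6] uses a stronger notion, namely convergence along every convergent sequence of initial states. That notion forces the limit to be continuous in $a$, and it is what allows one to pass to the limit inside the RG operator. Our results concern the laws themselves, so they do not depend on how the operator is extended to infinite $N$.

### C. Main results

**Theorem 1.** *Let $u^\circ$ be a regular solution on $[0,T]$, and let $0<h<1$ and $\delta>0$. There is an open ball $\mathcal A$ in an affine Banach space of initial states with the following properties.*

*(a) Every $a\in\mathcal A$ satisfies $\|a-u^\circ(0)\|_h<\delta$ and $\sup_ne^{-\sqrt n}k_n|a_n|<\infty$.*

*(b) Every $a\in\mathcal A$ is the initial state of a family $\mathcal S(a)$ of ideal solutions on $[0,T]$ with equality in (3). At each time $t\in(0,T]$ these solutions take uncountably many values.*

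*(c) Fix an LES model and cutoffs $N_j\to\infty$. The cutoffs may be random, provided they are independent of the noise and tend to infinity in probability. For all $a$ in a residual subset of $\mathcal A$, every $u\in\mathcal S(a)$ is the limit in probability of a subsequence of $u^{(N_j)}$. In particular, the law of $u^{(N_j)}(t)$ has no limit at any $t\in(0,T]$.*

*If $b=0$, then for every $T>0$ there is a ball with properties (b) and (c) on whose residual subset even the law of $u_1^{(N_j)}(T)$ has no limit.*

Every finitely supported state generates a regular solution for a short time; see Eq. (7) below. Thus, for every $b$, statement (6) fails on a dense subset of $\ell^2$. Since $N_j$ is arbitrary, no subsequence of the RG orbit converges pointwise. Its Cesàro means do not converge either, and it is not attracted to a periodic orbit.

**Theorem 2.** *Let $a\in\mathcal A$ and $u\in\mathcal S(a)$. Let $\beta>2$, $\gamma>0$ and $\nu_j\to0$. There are finitely supported states $a^j$, converging to $a$ in every norm $\|\cdot\|_h$ with $h<1$, such that:*

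*(a) all admissible ideal solutions starting from $a^j$ converge to $u$, uniformly over the choice of solution;*

*(b) the solutions of (4) with $\nu=\nu_j$ starting from $a^j$ converge to $u$ in probability.*

Apply this to two members of $\mathcal S(a)$ that differ at time $t$. It follows that any kernel giving the law at time $t$ of a random admissible solution is discontinuous at every point of $\mathcal A$. Hence no fixed point carried by admissible solutions is Feller.

It also follows that model (4) does not converge in the sense of [6], or uniformly on compact sets of initial states, along any sequence of viscosities. The condition $\beta>2$ covers both exponents used in [5].

**Corollary 3.** *Let $\beta,\gamma>0$ and $\nu_j\to0$. Either the path laws of (4) fail to converge at some $a\in\mathcal A$, or there is $a\in\mathcal A$ at which the path laws of (4) and (5) converge to different limits.*

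## III. A CHAIN OF EXCITED SHELLS

### A. Background state

In the variables $w_n=ik_nu_n$, Eq. (1) becomes

$$
\frac{dw_n}{dt}=Q_n[w]=2w_{n-1}w_{n-2}+\tfrac12w_{n+1}w_{n-1}^*-\tfrac14w_{n+2}w_{n+1}^*. \tag{7}
$$

This is a locally well-posed ODE both in bounded sequences and in sequences tending to zero.

For integers $m\ge0$, set

$$
\omega_m=e^{\sqrt m},\qquad\hat\sigma_m=\frac{\omega_m}{m+1}\ge1,\qquad
\sigma_m=\begin{cases}1,&m\text{ is a perfect square},\\ \hat\sigma_m,&\text{otherwise},\end{cases}
$$

$$
(p_{4m},p_{4m+1},p_{4m+2},p_{4m+3})=(\sigma_m,\ \omega_m,\ -4\omega_m,\ -16\omega_m). \tag{8}
$$

Fix a large integer $n_0$, and call the shells $n_0+3j+3$, $j\ge0$, *chain shells*. Define the background $\bar w$ by

- $\bar w_n=ik_nu_n^\circ(t)$ for $-1\le n\le n_0-2$;
- $\bar w_{n_0+3j+3}=p_j$ for $j\ge0$;
- $\bar w_n=0$ on all other shells.

When $b=0$ and $u^\circ=0$, we may take $n_0=0$.

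Each term of (7) couples three consecutive shells, so it contains at most one chain shell. The residual $\mathcal E=Q[\bar w]-d\bar w/dt$ is therefore supported on $n_0-3\le n\le n_0$. By regularity of $u^\circ$, it tends to zero uniformly as $n_0\to\infty$.

Write $w=\bar w+V$, where $V$ has zero boundary values. Then

$$
\frac{dV}{dt}=\mathcal LV+F[V],\qquad F[V]=Q[V]+\mathcal E, \tag{9}
$$

where $\mathcal L$ is the linearization of $Q$ at $\bar w$.

From now on, $K$ denotes constants that may change from line to line. They may depend on $u^\circ$ and $T$, but those in Sections III and IV A do not depend on $n_0$. The symbol $\asymp$ denotes two-sided bounds by such constants.

### B. Linearized dynamics

The operator $\mathcal L$ splits into three independent parts. On the shells $n\le n_0$ it is bounded in the maximum norm, uniformly in $n_0$. On the chain shells it vanishes. The third part acts on the shells $n_0+3j+1$ and $n_0+3j+2$.

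Denote the real parts of $V$ on these two shells by $q_j$ and $x_j$, and call this the sector $s=1$. Use the same letters for the imaginary parts, which form the sector $s=-1$. With $p_{-1}=0$, the linear equations are

$$
\begin{aligned}
\dot q_j&=2p_{j-1}x_{j-1}+\big(\tfrac12p_{j-1}-\tfrac s4p_j\big)x_j,\\
\dot x_j&=\big(2p_{j-1}+\tfrac s2p_j\big)q_j-\tfrac14p_jq_{j+1}.
\end{aligned} \tag{10}
$$

In the order $q_0,x_0,q_1,x_1,\dots$, the matrix $L$ of this system is tridiagonal with zero diagonal.

By (8), the coefficient of $q_j$ in $\dot x_j$ vanishes at $j=4m+2$ for $s=1$, and at $j=4m+3$ for $s=-1$. We start a new *block* at each such $x_j$. Block $0$ has five or seven variables, and every block $m\ge1$ has eight. The matrix $L$ is block upper triangular: each block is driven only by the first variable of the next one.

Let $A_m$ be the matrix of block $m$ and $\chi_m(z)=\det(z-A_m)$. Let $\kappa_m$ be the product of the superdiagonal entries of $L$ in the rows of this block, including the entry that links it to block $m+1$. If $g_m$ is the first variable of block $m$, elimination of the others gives

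$$
\chi_m(\partial_t)\,g_m=\kappa_m\,g_{m+1}. \tag{11}
$$

**Lemma 4.** *In both sectors, the moduli of the superdiagonal entries are bounded below by a positive constant. For $m\ge1$,*

$$
|\kappa_m|\asymp\sigma_m\omega_m^7,\qquad|\chi_m(0)|\asymp\sigma_m^2\omega_m^6. \tag{12}
$$

*Two roots of $\chi_m$ have modulus $\asymp\sigma_m$, and six have modulus $\asymp\omega_m$. For large $m$, every root is real or purely imaginary.*

*Proof.* One superdiagonal entry of block $m$ is $-\sigma_m/4$. By (8), all the others are nonzero and have modulus $\asymp\omega_m$. The only possible cancellation is in $\sigma_m/2-\omega_m/4$. It is excluded because $\sigma_m\le\omega_m/3$ for $m\ge2$, while $(\sigma_0,\omega_0)=(1,1)$ and $(\sigma_1,\omega_1)=(1,e)$.

The value $\chi_m(0)$ is the product of $p_j^2/2$ over four consecutive $j$, one of which is $4m$. This proves (12).

The polynomial $\chi_m$ is even, and it depends only on the seven products of opposite off-diagonal entries of $A_m$. After division by $\omega_m^2$, these products tend to

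$$
\begin{aligned}
&(-8,\,-32,\,-128,\,256,\,0,\,-\tfrac18,\,-\tfrac12)&&\text{for }s=1,\\
&(-128,\,256,\,0,\,-\tfrac18,\,-\tfrac12,\,-2,\,-8)&&\text{for }s=-1.
\end{aligned}
$$

Hence $\omega_m^{-8}\chi_m(\omega_mz)$ tends, respectively, to

$$
z^2\big(z^2+\tfrac58\big)\big(z^4-88z^2-9216\big),\qquad z^2\big(z^2-128\big)\big(z^4+\tfrac{85}8z^2+\tfrac{21}4\big).
$$

As a quartic in $z^2$, each limit has four simple real roots, exactly one of which is zero. This gives the six large roots and the last assertion. The size of the two small roots follows from (12). The finitely many remaining blocks only affect the constants. ∎

By (12), a slow signal gains a factor of order $\omega_m/\sigma_m$ when it crosses block $m$ toward large scales. This factor equals $m+1$ except at perfect squares, so the accumulated gain is factorial. The perfect squares supply infinitely many bounded eigenvalues, which will generate signals at finite depth.

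### C. Solvability of the linear problem

We group the real coordinates of $V$ into *levels*. Level $m$ consists of block $m$ of both sectors and of the chain shells with $4m\le j\le4m+3$. Level $0$ also contains the shells $n\le n_0$.

A level $m\ge1$ lies between the shells $n_0+12m-4$ and $n_0+12m+12$. Consequently, Eq. (7) couples only equal or neighboring levels.

Let $|V|_m$ be the maximum modulus of the coordinates of level $m$ over $0\le t\le T$. Let $X_\theta$ be the Banach space of paths with continuous coordinates and finite norm

$$
\|V\|_{X_\theta}=\sup_m\,(m!)^\theta|V|_m.
$$

Time-independent sequences are given the same norms. We abbreviate $\|\cdot\|=\|\cdot\|_{X_{3/4}}$.

A solution of $\dot Y=\mathcal LY$ is called *finite* if it vanishes on all but finitely many levels. Let $\mathcal Y$ be the closure of the finite solutions in $X_{3/4}$. It is a separable real Banach space of linear solutions.

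**Proposition 5.** *(a) There is a linear operator $G$ such that $v=Gf$ solves $\dot v=\mathcal Lv+f$ and*

$$
|Gf|_l\le\sum_{m\ge l}K^{m+1}\,\frac{m!}{l!}\,|f|_m. \tag{13}
$$

*In particular, $G:X_{4/3}\to X_{5/4}$ is bounded.*

*(b) There is a bounded linear operator $E$ from the time-independent sequences in $X_{5/4}$ to $\mathcal Y$ such that $(Ed)(0)=d$.*

*(c) For each $t\in(0,T]$ there is a nonzero $H\in\mathcal Y$ with $H(0)=0$ whose norm is attained at time $t$. There is also $H_*\in\mathcal Y$ with $H_*(0)=0$ whose component on shell $n_0+1$ equals $1$ at time $T$.*

*The bounds on $G$, $E$ and $H_*$ do not depend on $n_0$.*

The proof is given in Appendices A–D.

## IV. IDEAL SOLUTIONS NEAR THE CHAIN

### A. Non-uniqueness

The operator $G$ does not preserve initial values, so we also introduce

$$
G_0f=Gf-E[(Gf)(0)],\qquad (G_0f)(0)=0.
$$

Only neighboring levels interact, and $((m-1)!)^{-3/2}\le K(m!)^{-4/3}$. Therefore

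$$
\|Q[V]-Q[V']\|_{X_{4/3}}\le K(\|V\|+\|V'\|)\,\|V-V'\|.
$$

Fix $0<\lambda\le1/16$ with $2\lambda\|H_*\|<1$. Choose $\rho>0$ small and then $n_0$ large, so that on the ball $\|V\|\le\rho$ the maps $GF$ and $G_0F$ are $\lambda$-Lipschitz and are bounded by $2\lambda\rho$ in $X_{3/4}$.

For $Y\in\mathcal Y$ with $\|Y\|\le\rho/2$, the contraction principle gives unique solutions in this ball of

$$
S(Y)=Y+GF[S(Y)],\qquad S_0(Y)=Y+G_0F[S_0(Y)]. \tag{14}
$$

Both solve Eq. (9), and $S_0(Y)(0)=Y(0)$. Moreover,

$$
\|S_0(Y)-S_0(Y')-(Y-Y')\|\le2\lambda\|Y-Y'\|, \tag{15}
$$

and the same bound holds for $S$.

Let $\mathcal D=\{Y(0):Y\in\mathcal Y\}$, with the quotient norm $\|d\|_{\mathcal D}=\inf\{\|Y\|:Y(0)=d\}$. This is a Banach space, and Proposition 5(b) gives

$$
\|d\|_{X_{3/4}}\le\|d\|_{\mathcal D}\le K\|d\|_{X_{5/4}}. \tag{16}
$$

Put $\mathcal U=\{Y\in\mathcal Y:\|Y\|<\rho/4\}$. In the variables $w$, we define

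$$
\begin{aligned}
\mathcal A&=\{\bar w(0)+d:\ \|d\|_{\mathcal D}<\rho/4\},\\
\mathcal S\big(\bar w(0)+d\big)&=\{\bar w+S_0(Y):\ Y\in\mathcal U,\ Y(0)=d\}.
\end{aligned} \tag{17}
$$

*Proof of Theorem 1(a,b).* All these solutions satisfy $|w_n|\le Ke^{\sqrt n}$, and

$$
\|a-u^\circ(0)\|_h\le\rho+K\sup_{n\ge n_0-1}k_n^{h-1}e^{\sqrt n}.
$$

This is less than $\delta$ for small $\rho$ and large $n_0$. The same pointwise bound gives $\Pi_n\to0$ uniformly in time, so equality holds in (3).

Take $Y\in\mathcal U$ and $H$ from Proposition 5(c). For small real $\theta$, the solutions $\bar w+S_0(Y+\theta H)$ belong to $\mathcal S(a)$. Evaluate (15) at the coordinate and time where $\|H\|$ is attained. Since $2\lambda<1$, different values of $\theta$ give different states at time $t$.

Using $H_*$ instead, we obtain different values of $w_{n_0+1}(T)$, because $2\lambda\|H_*\|<1$. ∎

### B. Fast solutions

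We call $\bar w+S(Y)$ a *fast solution* when $Y$ is finite.

**Lemma 6.** *For sufficiently small $\rho$, every fast solution $\bar w+V$ satisfies*

$$
\max_t|V_n(t)|\le K_V\exp\big(-c_V\,2^{n/12}\big) \tag{18}
$$

*with some $K_V,c_V>0$. For every $Y\in\mathcal U$ there are fast solutions $\bar w+V^j$ such that $V^j\to S_0(Y)$ in $X_{3/4}$ and $V^j(0)\to Y(0)$ in $\mathcal D$.*

*Proof.* Let $V=S(Y)$, where $Y$ vanishes on the levels $m\ge l_0\ge1$. Put $\varepsilon_l=\sup_{m\ge l}(m!)^{3/4}|V|_m$. For $l\ge l_0$, Eqs. (13) and (14) give

$$
\varepsilon_l\le\varepsilon_{l-1}^2\sum_{m\ge1}K^{m+1}\,m!\,((m-1)!)^{-3/2}=K_1\varepsilon_{l-1}^2.
$$

The constant $K_1$ does not depend on $Y$, $l$, $\rho$ or $n_0$. If $K_1\rho\le1/2$, then $K_1\varepsilon_l\le2^{-2^{l-l_0}}$. The coordinates of shell $n$ have level at least $(n-n_0-12)/12$, and (18) follows.

Now let $Y\in\mathcal U$ and $V=S_0(Y)$. Then $V=S(\tilde Y)$, where

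$$
\tilde Y=Y-E[(GF[V])(0)]\in\mathcal Y,\qquad\|\tilde Y\|<\rho/4+4\lambda\rho\le\rho/2.
$$

Choose finite solutions $Y^j\to\tilde Y$ and put $V^j=S(Y^j)$. Then $V^j\to V$.

In the identity $V^j(0)=Y^j(0)+(GF[V^j])(0)$, the first term converges in $\mathcal D$ by the definition of its norm. The second converges in $X_{5/4}$, and hence in $\mathcal D$ by (16). ∎

## V. RG DYNAMICS OF THE LES MODEL

### A. Convergence to fast solutions

**Lemma 7.** *Let $w$ be a fast solution. The LES solutions with initial state $w(0)$ converge to $w$ in probability as $N\to\infty$.*

*Proof.* In this proof the constants may depend on $w$, $M$, $C$ and $D$. In the variables $w$, the regularizing terms of (5) are $-D|w_n|w_n\,dt+C|w_n|^{3/2}i\,d\xi_n$.

For large $N$ we have $|w_n|\le e^{\sqrt N}$ for $n\le N+2$. By (18), every shell $n\ge N-M-2$ outside the chain satisfies

$$
|w_n|\le\eta:=K\exp(-c\,2^{N/12})\le1.
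$$

Let $J$ be the set of chain shells with $n>N-M$. The regularization acts strongly on these shells, so we exclude them from the comparison. Define $e_n=w_n^{(N)}-w_n$ for $n\le N$ with $n\notin J$.

Put $\Lambda=Ne^{\sqrt N}$. Let $\tau$ be the smaller of $T$ and the first time at which $\|e\|_{\ell^2}\ge1$ or $|w^{(N)}_n|\ge\Lambda$ for some $n\in J$.

In Eq. (7), a factor from $J$ always multiplies a shell on which $|w_n|\le\eta$. Up to time $\tau$, the drift of $e_n$ is therefore bounded by $K\Lambda\sum_{|n'-n|\le2}|e_{n'}|$, with an additional $K\Lambda\eta$ in at most $M+3$ equations. This bound includes the damping and the truncation. The noise coefficient of $e_n$ is at most $K(|e_n|+\eta)$.

By Itô's formula, $e^{-K\Lambda t}(\|e\|_{\ell^2}^2+\eta^2)$, stopped at $\tau$, is a supermartingale. Since $e(0)=0$,

$$
\mathbb P\Big(\max_{t\le\tau}\|e\|_{\ell^2}\ge1/N\Big)\le N^2\eta^2e^{K\Lambda T}\to0. \tag{19}
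$$

It remains to control the shells $n\in J$ with $n\le N$. Up to time $\tau$, their four neighbors have modulus at most $2$, so $|Q_n|\le11$. As $C^2\le D$, the drift of $|w^{(N)}_n|^2$ is at most $22\Lambda$.

The probability that such a shell reaches $\Lambda$ by time $\tau$ is thus at most $N^{-2}+22T/\Lambda$. There are at most $M$ such shells. Hence $\tau=T$ with probability tending to one, and (19) proves the lemma. ∎

### B. Generic divergence

*Proof of Theorem 1(c).* Convergence of paths is described by the metric

$$
\operatorname{dist}(w,w')=\sum_{n\ge1}2^{-n}\min\big(1,\max_t|w_n-w_n'|\big)\le2\|w-w'\|.
$$

Consider the countable family of open balls $O\subset\mathcal U$ with rational radius $r$ and with center $Y_0$ in a fixed countable dense set. For each such ball and each integer $j_0$, let $\mathcal G$ be the set of $d\in\mathcal D$ for which the LES solutions starting from $\bar w(0)+d$ satisfy

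$$
\mathbb E\operatorname{dist}\big(w^{(N_j)},\,\bar w+S_0(Y_0)\big)<5r\quad\text{for some }j>j_0.
$$

The set $\mathcal G$ is open, because the law at each cutoff is continuous in the initial state. For random cutoffs, continuity follows by dominated convergence.

The set $O(0)=\{Y(0):Y\in O\}$ is open in $\mathcal D$, and we claim that $\mathcal G$ is dense in it. For $Y\in O$, Eq. (15) gives

$$
\operatorname{dist}\big(\bar w+S_0(Y),\,\bar w+S_0(Y_0)\big)\le4r.
$$

By Lemma 6, fast solutions approximate $\bar w+S_0(Y)$, and their initial values approximate $\bar w(0)+Y(0)$ in the norm of $\mathcal D$. By Lemma 7, these initial values eventually correspond to points of $\mathcal G$. This proves the claim.

Each set $O(0)\setminus\mathcal G$ is therefore nowhere dense. Removing all of them leaves a residual subset of the ball $\|d\|_{\mathcal D}<\rho/4$, which is dense by Baire's theorem.

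Let $d$ belong to this subset, and let $Y\in\mathcal U$ satisfy $Y(0)=d$. Choose balls $O\ni Y$ with $r\to0$. For each of them,

$$
\mathbb E\operatorname{dist}\big(w^{(N_j)},\,\bar w+S_0(Y)\big)<9r
$$

holds for arbitrarily large $j$. A subsequence therefore converges to $\bar w+S_0(Y)$ in probability.

Together with part (b), this gives divergence at every $t\in(0,T]$. For the last assertion of the theorem, take $u^\circ=0$ and $n_0=0$, and use the solutions constructed from $H_*$. ∎

## VI. THE FLUCTUATING SABRA MODEL

Thermal noise acts even on shells of zero amplitude, so Lemma 7 does not extend to model (4). We use a weak–strong estimate instead. It is proved in Appendix E.

**Lemma 8.** *Let $\bar u$ be a $C^1$ path with boundary values $b$ that vanishes for $n>n_1$. Suppose that $k_n|\bar u_n|\le\Lambda$ for all $n\ge-1$, with $\Lambda\ge1$, and that $\|B[\bar u]-d\bar u/dt\|_{\ell^2}\le\varrho$. Then every admissible solution satisfies*

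$$
\sup_{t\le T}\|u-\bar u\|_{\ell^2}\le\big(\|a-\bar u(0)\|_{\ell^2}+\varrho\big)\,e^{K\Lambda T}, \tag{20}
$$

*where $K$ is an absolute constant. For $\beta>2$, solutions of (4) satisfy the same bound up to an error that tends to zero in probability as $\nu\to0$.*

*Proof of Theorem 2.* Approximate $u\in\mathcal S(a)$ by the fast solutions of Lemma 6, and truncate each of them at a large shell $n_1$.

The truncated path has $\Lambda\le Ke^{\sqrt{n_1}}$. Every term of its residual contains a factor outside the chain with index at least $n_1-3$. By (18), $\varrho\,e^{K\Lambda T}\to0$ as $n_1\to\infty$.

For the $j$th fast solution, choose $n_1\ge j$ so that this quantity is less than $1/j$. Let $a^j$ be the initial value of the truncated path. Then $a^j\to a$ in every Hölder norm of order below one, and (20) proves (a).

For (b), repeat the terms of this sequence so that it advances slowly enough relative to $\nu_j$, and apply the second part of Lemma 8. ∎

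*Proof of Corollary 3.* Suppose that neither alternative holds. By Lemma 7, model (4) then converges to every fast solution whose initial state lies in $\mathcal A$.

The proof of Theorem 1(c) uses only this property and continuity in the initial state. It therefore applies to (4) and gives divergence on a residual subset of $\mathcal A$, which is a contradiction. ∎

The Hölder threshold in Theorem 1 is sharp. If $k_n|a_n|$ is bounded, Eq. (7) has a bounded solution for a short time, as in [8]. Its truncations have bounded $\Lambda$ and $\varrho=O(1/k_{n_1})$. Lemma 8 then gives uniqueness among admissible solutions, and convergence of (4) for $\beta>2$.

The LES model converges as well. For $N-M\ge n_1$, its regularizing terms add only $2(C^2-D)\sum_{n>N-M}k_n|u_n|^3\le0$ to the drift of $\|u-\bar u\|_{\ell^2}^2$.

## VII. CONCLUSION

We have shown that the continuous-time LES Sabra model does not converge to an RG fixed point as a family of kernels over all initial states. Divergence occurs on a dense set, at regularity arbitrarily close to Lipschitz, and it survives any choice or randomization of the cutoffs. At these states there is no limiting law, so there is also no expansion about it with a universal eigenvalue. Independently of the regularization, an admissible ideal kernel has a dense set of discontinuities. A linearized RG theory therefore cannot be based on a space of continuous kernels over an open set of finite-energy states.

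Three limitations should be stated.

1. The sets $\mathcal A$ are thin in $\ell^2$. We make no claim about the initial states simulated in [5], or about the eigenvalue measured there.
2. For thermal noise, we prove non-uniformity and the alternative of Corollary 3. We do not prove divergence at a fixed initial state.
3. The discrete-time schemes of [5] at a fixed discretization parameter are not covered, since our proof uses the exact cancellations in (10). Granting that these schemes converge to (5) at fixed $N$, Theorem 1 shows that their convergence in $N$ cannot be uniform in that parameter.

A natural remaining form of the conjecture is convergence for almost every initial state, with respect to a statistical ensemble describing developed turbulence. Proving it would require an RG theory for measurable rather than continuous kernels.

## VIII. APPENDIX

On the shells $n\le n_0$, parts (a) and (b) of Proposition 5 follow from Duhamel's formula. On the chain shells, $G$ is integration in time and $Ed$ is constant. Such constant solutions belong to $\mathcal Y$ by truncation.

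It remains to consider one sector of Eq. (10). We repeatedly absorb fixed powers of $\omega_m$ into $K^{m+1}$. We also use

$$
\prod_{l<m,\ l\text{ a square}}\omega_l\le e^m. \tag{21}
$$

### A. The operator $G$

By Lemma 4, the real parts of the roots of all $\chi_m$ have no finite accumulation point outside a bounded interval. We can therefore fix $\alpha>0$ such that the line $\operatorname{Re}z=\alpha$ stays at a positive distance from all roots. On this line, Cramer's rule gives $\|(z-A_m)^{-1}\|\le K\omega_m^7$.

Let $f$ be supported on block $m$, and extend it by zero outside $[0,T]$. Let $L_m$ be the matrix formed by blocks $0,\dots,m$. Define $v$ by its two-sided Laplace transform on the chosen line:

$$
\hat v=(z-L_m)^{-1}\hat f.
$$

Extend $v$ by zero to the deeper blocks. Since $L$ is block upper triangular, this is a real solution of $\dot v=Lv+f$.

The entry of $(z-A_k)^{-1}$ in the first row and last column, multiplied by the link to the next block, equals $\kappa_k/\chi_k(z)$. Hence the component of $\hat v$ in block $l\le m$ is bounded by

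$$
K\omega_m^{15}\,|\hat f|\prod_{l<k<m}\left|\frac{\kappa_k}{\chi_k(0)}\right|\ \prod_\zeta\frac{|\zeta|}{|z-\zeta|}, \tag{22}
$$

where $\zeta$ runs over the roots of $\chi_k$ with $l<k<m$. By (12) and (21), the first product is at most $K^{m+1}m!/l!$.

In the second product, each factor is at most $2$ unless $|z|/2<|\zeta|<2|z|$. There are at most $K\sqrt{m+1}$ such exceptional roots. Indeed, there are $O(\sqrt{m+1})$ squares up to $m$, and both $\log\omega_k$ and $\log\hat\sigma_k$ have derivative at least $1/(4\sqrt k)$ for $k\ge16$.

Each exceptional factor is at most $K\omega_m$. The second product is therefore bounded by

$$
2^{8m}(K\omega_m)^{K\sqrt{m+1}}\le K^{m+1}.
$$

Plancherel's theorem now bounds block $l$ of $v$ in $L^2(0,T)$ by $K^{m+1}(m!/l!)|f|_m$. The differential equation gives a bound of the same form for its derivative, and hence for its maximum. Summing over $m$ defines $G$ and proves (13).

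Finally, if $\|f\|_{X_{4/3}}\le1$, then

$$
|Gf|_l\le(l!)^{-5/4}\sum_mK^{m+1}(m!)^{-1/12}.
$$

This completes the proof of Proposition 5(a).

### B. Weights for time derivatives

Form a list containing each $\omega_l$ six times and each $\hat\sigma_l$ twice, for $l\ge0$. Arrange it as $1\le\mu_0\le\mu_1\le\cdots$, and put

$$
\Gamma_r=\mu_0\cdots\mu_{r-1},\qquad\Omega_m=\prod_{l<m}\omega_l^6\hat\sigma_l^2.
$$

We have $\mu_r\le e^{\sqrt r}$, and at most $K\log^2(x+1)$ entries of the list are less than or equal to $x$, for $x\ge1$. The second fact shows that $\mu_r$ grows faster than any power of $r$. Summing over dyadic ranges of the entries, we obtain

$$
r!\le K\Gamma_r,\qquad\sum_{k\ge0}\frac1{\max(\mu_k,\mu_r)}\le\frac{K_2(r+1)}{\mu_r}. \tag{23}
$$

Equations (12) and (21) give

$$
K^{-m-1}\,m!\,\Omega_m\le\prod_{l<m}|\kappa_l|\le K^{m+1}\,m!\,\Omega_m. \tag{24}
$$

We also need the inequality

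$$
\Omega_m\,\omega_m^{\,r-8m}\le K^{m+1}\Gamma_r\qquad(r,m\ge0). \tag{25}
$$

To prove it, note that

$$
\frac{\Gamma_r}{\omega_m^r}\ge\prod_{k\ge0}\min\Big(1,\frac{\mu_k}{\omega_m}\Big)=\frac{\Omega_m}{\omega_m^{8m}}\prod_{l\ge m}\min\Big(1,\frac{\hat\sigma_l}{\omega_m}\Big)^2.
$$

A factor in the last product differs from $1$ only if $\sqrt l-\sqrt m<\log(l+1)$. This forces $l\le K(m+1)$, and then $l-m\le K\sqrt{m+1}\log(m+2)$. Each such minimum is at least $1/(l+1)$. The product is therefore at least

$$
\exp\big(-K\sqrt{m+1}\,\log^2(m+2)\big)\ge K^{-m-1},
$$

which proves (25).

### C. Solutions determined by their first component

The superdiagonal entries of $L$ are nonzero. Hence every smooth real function $g$ determines a unique solution $Y[g]$ of (10) with $q_0=g$. By (11),

$$
g_m=P_m(\partial_t)\,g,\qquad P_m(z)=\prod_{l<m}\frac{\chi_l(z)}{\kappa_l}.
$$

The degree of $P_m$ lies between $8m-3$ and $8m$. After adding zero roots to reach degree $8m$, we can bound the roots by $K$ times the $8m$ factors of $\Omega_m$. Any $r$ of these factors have product at least $\Gamma_r$.

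Vieta's formulas and (24) then bound the coefficient of $z^r$ in $P_m$ by $K^{m+1}/(m!\,\Gamma_r)$.

The other variables of block $m$ are obtained from $g_m$ by differential operators of order at most seven, with coefficients at most $K\omega_m^7$. Also, $\Gamma_{r+7}\le K^{r+1}\Gamma_r$. For every $R\ge1$ we conclude that

$$
|Y[g]|_m\le\frac{K_R^{\,m+1}}{m!}\,[g]_R,\qquad[g]_R=\sup_{r\ge0}\ \sup_{0\le t\le T}\frac{|g^{(r)}(t)|}{R^r\Gamma_r}. \tag{26}
$$

In particular, $\|Y[g]\|\le K_R'[g]_R$.

We claim that $Y[g]\in\mathcal Y$ whenever $g$ is compactly supported and $\sup_{\mathbb R}|g^{(r)}|\le KR^r\Gamma_r$ for all $r$.

Convolutions of $g$ with narrowing Gaussians are entire functions. They obey the same bounds, and each derivative converges uniformly. They therefore converge to $g$ in $[\cdot]_{2R}$.

By Cauchy's estimates and (23), locally uniform convergence of entire functions also implies convergence in $[\cdot]_{2R}$. It thus suffices to show that the solutions of $P_m(\partial_t)g=0$, for $m\ge1$, are dense among entire functions. Their real parts generate finite solutions.

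If they were not dense, the Hahn–Banach theorem would give a nonzero continuous functional on entire functions that annihilates them. Applied to $t\mapsto e^{zt}$, this functional gives an entire function of $z$. That function vanishes at the roots of every $P_m$, with their multiplicities.

The blocks at perfect squares supply infinitely many such zeros in a bounded set, counted with multiplicity. So the function vanishes identically. The functional then annihilates all polynomials and must be zero. This contradiction proves the claim.

### D. Prescribing the initial state

Let $\|d\|_{X_{5/4}}\le1$, and let $c_r$ be the first component of $L^rd$. The map $d\mapsto(c_r)$ is triangular with nonzero diagonal. Hence $Y[g](0)=d$ if and only if $g^{(r)}(0)=c_r$ for all $r$.

Block $m$ of $d$ contributes to $c_r$ only if $r\ge\deg P_m$, and then $m\le r$. Its contribution is

$$
\frac1{2\pi i}\oint\frac{z^r}{P_m(z)}\,\big[(z-A_m)^{-1}d_{[m]}\big]_1\,dz,
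$$

where $d_{[m]}$ is that block and the subscript denotes the first component.

Integrate over a circle of radius $K\omega_m$ that is at least twice the norm of every $A_l$ with $l\le m$. By (24) and (25), the contribution is at most

$$
K^{r+1}\,m!\,\Omega_m\,\omega_m^{r-8m}|d|_m\le K^{r+1}\Gamma_r\,(m!)^{-1/4}.
$$

Summing over $m$ gives $|c_r|\le K_3^{r+1}\Gamma_r$.

We use the following result [22, Theorem 1.3.5]. If $a_0\ge a_1\ge\cdots>0$ has finite sum $\tau$, there is a smooth $\psi\ge0$, supported in $[0,\tau]$, with integral one and $|\psi^{(k)}|\le2^k/(a_0\cdots a_k)$.

Apply it with $1/a_k=R\max(\mu_k,\mu_r)$, and put $\varphi_r(t)=\int_{|t|}^\infty\psi$. Then $\varphi_r(0)=1$, and all derivatives of $\varphi_r$ vanish at zero. By (23), it is supported in $|t|\le K_2(r+1)/(R\mu_r)$. Moreover,

$$
|\varphi_r^{(k)}|\le(2R)^k\prod_{l<k}\max(\mu_l,\mu_r).
$$

On this support, $|t|^j/j!\le e^{K_2(r+1)}(R\mu_r)^{-j}$. We also have $\mu_r^{-r}\prod_{l<k}\max(\mu_l,\mu_r)\le\Gamma_k/\Gamma_r$. Leibniz's rule therefore gives

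$$
\left|\partial_t^k\Big(\frac{t^r}{r!}\,\varphi_r\Big)\right|\le e^{K_2(r+1)}R^{-r}(4R)^k\,\frac{\Gamma_k}{\Gamma_r}.
$$

Choose $R\ge1$ with $R\ge2K_3e^{K_2}$. Then

$$
g(t)=\sum_{r\ge0}c_r\,\frac{t^r}{r!}\,\varphi_r(t)
$$

is compactly supported and has the required derivatives at zero. It satisfies $|g^{(k)}|\le K(4R)^k\Gamma_k$. By Appendix C, $Ed=Y[g]$ proves Proposition 5(b).

For part (c), take $R$ so large that $\varphi_0$ is supported in $(-t/2,t/2)$. Consider $Y[\varphi_0]$ in the real sector, on the whole time axis. By the pointwise estimate behind (26), its weighted supremum is attained at some level and some time in that interval.

Translate this time to $t$. The translated solution vanishes near time zero, and its restriction to $[0,T]$ is the required $H$.

Similarly, with $\varphi_0$ supported in $(-T,T)$, we take $H_*=Y[\varphi_0(\cdot-T)]$. ∎

### E. Proof of Lemma 8

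All norms in this subsection are $\ell^2$ norms. Put $e=u-\bar u$, which has zero boundary values, and let $B'$ denote the derivative of $B$. Then

$$
\dot e=B[e]+B'[\bar u]e+\Big(B[\bar u]-\frac{d\bar u}{dt}\Big),\qquad\|B'[\bar u]e\|\le K\Lambda\|e\|.
$$

Fix $m>n_1+4$. By (2), the term $B[e]$ contributes $-\Pi_m[e]=-\Pi_m[u]$ to the derivative of $\sum_{n\le m}|e_n|^2$. By (2) and (3),

$$
\sum_{n>m}|u_n(t)|^2\le\sum_{n>m}|a_n|^2+\int_0^t\Pi_m[u]\,dt'.
$$

Adding the two relations cancels the flux and leaves

$$
\|e(t)\|^2\le\|e(0)\|^2+\int_0^t\big(K\Lambda\|e\|^2+\varrho^2\big)\,dt'.
$$

Gronwall's inequality gives (20).

For model (4), let $Z$ solve

$$
dZ_n=-\nu k_n^2Z_n\,dt+\sqrt\Theta\,k_n\,d\xi_n,\qquad Z_n(0)=0,\quad n\le N.
$$

Each $Z_n$ is $\sqrt{\Theta/\nu}$ times a standard Ornstein–Uhlenbeck process run for a time at most $T\nu^{-2\gamma}$. Gaussian tail bounds on unit time intervals, with a union bound, show that with probability tending to one

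$$
Z_*^2:=\max_{n\le N,\ t\le T}|Z_n(t)|^2\le K\nu^{\beta-1}\log(1/\nu).
$$

For $\beta>2$, both $Z_*^2/\nu$ and $NZ_*^2$ therefore tend to zero in probability.

Now put $e=u-\bar u-Z$, and write $ke=(k_ne_n)$. The cubic term $\operatorname{Re}\langle e,B[e]\rangle$ vanishes in the truncated system. The terms $\nu k_n^2\bar u_n$ and $B'[\bar u]Z$ tend to zero, because $\bar u$ has fixed finite support. The other new terms obey

$$
\begin{aligned}
\big|\langle e,\,B[Z]+B'[Z]e\rangle\big|&\le K\|ke\|\big(\sqrt N\,Z_*^2+Z_*\|e\|\big)\\
&\le\nu\|ke\|^2+\frac K\nu\big(NZ_*^4+Z_*^2\|e\|^2\big).
\end{aligned}
$$

Viscosity absorbs the first term on the right. We obtain

$$
\frac d{dt}\|e\|^2\le\big(K\Lambda+o(1)\big)\|e\|^2+\varrho^2+o(1),
$$

where the errors tend to zero in probability. Since $\|Z\|\le\sqrt N\,Z_*\to0$, Gronwall's inequality completes the proof. ∎
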